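# Boundary strata span the Chow groups of the degree-three Hurwitz space up to codimension six, and no further

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that boundary strata span $A^i(\overline{\mathcal H}_{3,g})$ for $i\le 6$ and for $i\ge 2g-3$, in every genus. For $g\ge10$, all the remaining Chow groups are infinite-dimensional. The odd cohomology vanishes in degrees at most $11$, and this bound is also sharp.

## 1. Introduction

We work over $\mathbb C$. Chow groups and cohomology have rational coefficients.

Let $\overline{\mathcal H}_{3,g}$ be the stack of admissible triple covers $C\to P$ with $2g+4$ unordered simple branch points, where $C$ is connected of genus $g$ and $P$ has genus $0$ [HM, ACV]. It is smooth and proper of dimension $2g+1$, with normal crossings boundary. Its coarse space is finite over $\overline M_{0,2g+4}/S_{2g+4}$.

A *stratum of codimension $c$* is a connected component of the locus where $P$ has exactly $c$ nodes. Let $\mathrm{Str}^c\subseteq A^c(\overline{\mathcal H}_{3,g})$ be the span of the closures of these strata.

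**Previous results.** The equality $A^1=\mathrm{Str}^1$ is the degree-three case of the Picard rank conjecture; see [DP] for degrees up to five and the recent preprint [W] for all degrees. The open stratum has trivial Chow ring [PV, CL1]. Clader, Hu, Larson, Li and Lopez [CHLLL] proved that $A^2=\mathrm{Str}^2$. They identified low-genus covers with several marked fibres as the obstacle to going further. In cohomology, Li [Li] proved that $H^1=0$. To my knowledge, these are the best previous results.

**Theorem 1.**

1. *For every $g\geq 0$, we have $A^i(\overline{\mathcal H}_{3,g})=\mathrm{Str}^i$ if $i\le6$ or $i\ge2g-3$.*
2. *If $g\ge10$ and $7\le i\le 2g-4$, then $A^i(\overline{\mathcal H}_{3,g})$ is infinite-dimensional. In particular, it is not spanned by strata.*

Thus the main theorem of [CHLLL] extends to codimension $i$, for all $g$, if and only if $i\le6$. For $g\le5$, strata span the whole Chow ring. The only cases left undecided are the twenty pairs with $6\le g\le9$ and $7\le i\le2g-4$.

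**Theorem 2.** *For every $g$, the group $H^k(\overline{\mathcal H}_{3,g})$ vanishes for odd $k\le11$ and is spanned by strata for even $k\le10$. For $g\ge10$, we have $H^{13}(\overline{\mathcal H}_{3,g})\ne0$.*

The positive results use interpolation, as in [CL2, CHLLL]. Most cases where interpolation fails are handled by a duality that exchanges marked unramified points with points of total ramification. The negative results come from relating a Hurwitz space with six branch points to the Barth–Nieto quintic, and hence to a Kuga–Sato threefold.

## 2. Hurwitz spaces with marked fibres

Call a smooth Deligne–Mumford stack $Y$ *Chow-trivial* if, for every variety $T$, the product map
$$A^0(Y)\otimes A_*(T)\to A_*(Y\times T)$$
is surjective. The map is then bijective, and $A^{>0}(Y)=0$. By [V], this property depends only on the coarse space, and $T$ may also be a Deligne–Mumford stack. Open subsets of affine space, such as $M_{0,k}$, are Chow-trivial. The property passes to open substacks, to products, and to targets of finite surjective maps.

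Let $H(r;n,a,b,s)$ be the stack of smooth, possibly disconnected, triple covers $\alpha:C\to P$ of a smooth genus-zero curve with $m=n+a+b+s$ distinct ordered marked points, of the following kinds:

- $n$ *pointed* points, where $\alpha$ is unramified and one preimage is chosen;
- $a$ *simple* branch points;
- $b$ *total* branch points;
- $s$ *labelled* points, where $\alpha$ is unramified and the three preimages are ordered.

The cover has exactly $r$ further branch points, which are simple and unordered. We require $r+m\ge3$, and we omit $s$ when it is $0$. This stack is smooth of dimension $r+m-3$. When $m\ge3$, we identify $P$ with $\mathbb P^1$ by placing three marked points at $0,1,\infty$.

**Theorem 3.** *The stack $H=H(r;n,a,b,s)$ is Chow-trivial if $m\le2$, if $m=3$ and $s\le1$, or if $m=4$ and $s=0$. If $m=5$ and $s=0$, then $A^1(H)=0$.*

We begin with three lemmas.

**Lemma 4.** *If $3\le m\le5$, the components of $H$ parametrizing disconnected covers are Chow-trivial.*

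*Proof.* If $C$ is three copies of $P$, the coarse space is $M_{0,m}$. Otherwise $C=P\sqcup D$, where $D$ is a connected double cover.

Suppose $D$ has genus $0$. Order its two branch points and write the cover as $x=y^2$. Choose a preimage in $D$ of every other marked point. This gives a finite cover by an open subset of a torus.

Suppose $D$ has genus $k\ge1$, and write it as $y^2=f(x)$ with $f$ a binary form of degree $2k+2$. Each marked point imposes at most one equation, of the form $f(x_i)=0$ or $f(x_i)=y_i^2$. These equations are independent in $f$, since $m\le 2k+3$. So the stack is $[U/\mathbb G_m]$, where $U$ is open in an affine bundle over the space $M_{0,m}\times\mathbb A^l$ of the $x_i$ and $y_i$, and $\mathbb G_m$ scales $y$. Hence $A_*([U/\mathbb G_m]\times T)$ is generated from $A_*(T)$ by the first Chern class of the standard character. That class vanishes, because the discriminant of $f$ is a nowhere-vanishing function of nonzero weight. ∎

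For a connected cover, let $h$ be the genus of $C$, so that
$$2h+4=r+a+2b.$$
Let $R$ be the ramification divisor and put $F=\alpha^*(\infty)$. Define a divisor $\Gamma$ on $C$ by taking the chosen point over each pointed point, twice the ramification point over each marked simple point, and the whole fibre over each total or labelled point. Put
$$M=hF-2R+\Gamma,\qquad\text{so that}\qquad \deg M=\deg\Gamma-h-8.$$

**Lemma 5 (interpolation).** *Let $m\ge3$. The open substack $H^\circ\subseteq H$ of connected covers with $H^0(C,M)=0$ is Chow-trivial.*

*Proof.* By [Mi, CE], a triple cover is equivalent, also in families, to a pair $(E,f)$. Here $E=(\alpha_*\mathcal O_C/\mathcal O)^\vee$, and $f$ is a section of $L=\mathcal O(3)\otimes\det E^{-1}$ on the ruled surface $\mathbb PE^\vee$. We have $C=\{f=0\}$ and $\mathcal O(1)|_C=\mathcal O(R)$. The bundle $E$ is globally generated of degree $h+2$. As in [BV], the resolution
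$$0\to H^0(E(-1))\otimes\mathcal O(-1)\to H^0(E)\otimes\mathcal O\to E\to0$$
presents the stack $\mathrm{Bun}$ of such bundles as an open substack of a vector bundle over $BGL_{h+2}\times BGL_{h+4}$.

Let $X\to M_{0,m}\times\mathrm{Bun}$ parametrize one point of $\mathbb PE^\vee$ over each marked point, or three distinct points over a labelled point. It is open in a tower of $\mathbb P^1$-bundles. Over simple and total points, thicken the chosen point inside its fibre to length $2$ and $3$ respectively. This defines a subscheme $\Gamma\subset\mathbb PE^\vee$. Over the open locus where $H^1(I_\Gamma\otimes L)=0$, the spaces $H^0(I_\Gamma\otimes L)$ form a vector bundle $\mathcal V$.

For a smooth $C$ containing $\Gamma$, the relation $K_C=R-2F$ gives an exact sequence
$$0\to\mathcal O_{\mathbb PE^\vee}\to I_\Gamma\otimes L\to\mathcal O_C(K_C-M)\to0.$$
Thus $H^1(I_\Gamma\otimes L)\cong H^0(C,M)^\vee$. Smoothness and the absence of unwanted ramification are open conditions, so $H^\circ$ is open in $\mathcal V$. It follows that $A_*(H^\circ\times T)$ is generated from $A_*(T)$ by the Chern classes of the bundles $H^0(E)$ and $H^0(E(-1))$, and by the restrictions of $R$ to the marked sections. We show that these classes vanish.

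On the universal curve $\pi:\mathcal C\to H^\circ$, the components $\rho$ of the ramification locus are disjoint, and étale over the base. Each map $\rho\to\mathbb P^1$ is constant or misses $\infty$, so $F|_\rho=0$. A power of the normal bundle of $\rho$ is the pullback of $T_{\mathbb P^1}$, so $R|_\rho=0$. Hence $R$ vanishes on every marked section, and $R^2=RF=F^2=0$.

Since $c_1(\omega_\pi)=R-2F$, Grothendieck–Riemann–Roch shows that $\operatorname{ch}\mathbf R\pi_*\mathcal O(R+kF)$ vanishes in positive degrees. As $\alpha_*\mathcal O(R)=\mathcal O\oplus E$, taking $k=0,-1$ finishes the proof. ∎

The symmetry behind the next lemma is known in physics as the charge–flux symmetry of the quantum double of $S_3$ [BSW]. We prove directly the form we need.

**Lemma 6 (duality).** *Let $m=n+a+b\ge4$. Suppose that all the stacks with $s=0$ and fewer than $m$ marked points are Chow-trivial. Then $H(r;n,a,b)$ and $H(r;b,a,n)$ have isomorphic Chow groups in each positive codimension, and one is Chow-trivial if and only if the other is.*

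*Proof.* We may assume that $r+a$ is even. Fix a point of $\mathcal M=M_{0,r+m}/S_r$, and remove small open discs around its $r+m$ special points. The resulting surface $P^\circ$ has boundary $\partial_1\sqcup\partial_2\sqcup\partial_3$. These parts surround the $n$ pointed, the $r+a$ simple, and the $b$ total points respectively.

Let $\mathbb L$ be the rank-one $\mathbb F_3$-local system with monodromy $-1$ exactly on the circles of $\partial_2$. Put
$$K=H^1(P^\circ,\partial_1;\mathbb L),\qquad K'=H^1(P^\circ,\partial_3;\mathbb L).$$
The group $K$ classifies $\mathbb L$-torsors with a section over $\partial_1$. Since $S_3=\mathbb F_3\rtimes\{\pm1\}$, the set $K/\pm1$ classifies covers as in $H(r;n,a,b)$, except that each total point is also allowed to be unramified. The set $K'/\pm1$ does the same for $H(r;b,a,n)$. These sets are the fibres of finite étale covers $Y,Y'\to\mathcal M$.

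We have $H^*(\partial_2;\mathbb L)=0$ and $\mathbb L\otimes\mathbb L=\mathbb F_3$. Poincaré–Lefschetz duality therefore gives a perfect pairing $K\times K'\to\mathbb F_3$. The pairing is invariant under the group of pairs consisting of an element of $\pi_1(\mathcal M)$ and a lift of its mapping class to $\mathbb L$. This group is an extension of $\pi_1(\mathcal M)$ by $\pm1$.

A linear automorphism of a finite vector space and its inverse transpose fix equally many vectors. So the permutation representations $\mathbb Q[K]$ and $\mathbb Q[K']$ have the same character and are isomorphic. Taking $\pm1$-invariants gives an isomorphism
$$\mathbb Q[K/\pm1]\cong\mathbb Q[K'/\pm1]$$
of representations of $\pi_1(\mathcal M)$.

Choose a finite Galois cover $\widetilde{\mathcal M}\to\mathcal M$, with group $G$, that splits $Y$ and $Y'$. Then
$$A_*(Y\times T)=\big(A_*(\widetilde{\mathcal M}\times T)\otimes\mathbb Q[K/\pm1]\big)^G\cong A_*(Y'\times T),$$
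compatibly with products by classes on $T$.

It remains to show that the extra components of $Y$ and $Y'$, where some total point is unramified, are Chow-trivial. Each arises from a space with fewer marked points, or from a zero-dimensional space, by repeatedly adding a point of $P$ with no data above it. Each addition replaces a space by an open subset of its universal genus-zero curve. This introduces only the generator $c_1(\omega)$. That class vanishes on the open subset, being pulled back from some $[M_{0,k}/S_r]$. ∎

## 3. Proof of Theorem 3 for $m\le4$

If $m<3$, marking additional simple branch points gives a finite cover with $m=3$. So Lemma 4 lets us restrict to connected covers, here and in the next section. Lemma 5 then settles every case with $\deg\Gamma\le h+7$.

**The case $m=3$, $s\le1$.** If $r=0$, the stack is zero-dimensional. If $r>0$, there are only two cases with $\deg\Gamma\ge h+8$.

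- *$h=0$ and $a=b=s=1$.* Write $\alpha(y)=\prod_{i=1}^3(y-y_i)$, where the $y_i$ form the labelled fibre and the marked simple ramification point is $y=0$. Then $H$ is a proper open subset of the conic $y_1y_2+y_2y_3+y_3y_1=0$ in $\mathbb P^2$.
- *$h=1$, $b=2$ and $s=1$.* Put the total points at $0,\infty$ and the labelled point at $1$. Choosing a trace-zero section $y$ of $\mathcal O(F)$ gives an equation $y^3+c_1xy+d_1x+d_2x^2=0$. Scale $y$ so that the labelled roots over $1$ satisfy $y_1-y_2=1$. Then $(y_1,d_1)$ identifies $H$ with an open subset of $\mathbb A^2$.

**The case $m\le2$.** If $s\le1$, this follows from the previous case. If $s=2$, marking a simple branch point gives $\deg\Gamma=8$, so only $h=0$ remains. In that case $\alpha$ is determined up to scale by three ordered zeros and three ordered poles, so $H$ is open in $M_{0,6}$.

**The case $m=4$, $s=0$.** By Lemma 6 we may assume $n\ge b$. Now $\deg M=-h-(n-b)$, which is negative unless $h=0$ and $n=b$. In that case $r=0$. If $a>0$, then $H(0;n,a,b)=H(1;n,a-1,b)$, which has three marked points. If $a=0$, the cover is $y\mapsto y^3$ with two chosen points, and $H$ is open in $\mathbb A^1$. ∎

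## 4. Proof of Theorem 3 for $m=5$

By Lemma 6 we may assume $n\ge b$. Now
$$\deg M=2-h-(n-b).$$
Lemma 5 applies when this is negative.

We will several times forget pointed fibres. This makes $H$ open in the universal curve $\mathcal C\to B$, or in $\mathcal C\times_B\mathcal C$, where $B$ is a Hurwitz space with $A^1(B)=0$ by §3. Divisor classes on these families are then determined by their restrictions to the generic fibres.

### 4.1. The cases $h=0$ or $\deg M=0$

If $h=0$, then $n\ge1$, since $a\le4$. The group $A^1(\mathcal C)$ is spanned, on each component, by $F$. This divisor is disjoint from $H$, so $A^1(H)=0$.

Suppose that $h\ge1$, $\deg M=0$ and $n\ge1$. Write $M=M_0+p$, where $p$ is the forgotten point. The divisor $M_0$ is defined on $\mathcal C$ and is supported outside $H$. By Lemma 5, $A^1(H)$ is spanned by the divisorial components of the locus $p\sim-M_0$. This locus has at most one point in each fibre of $\mathcal C\to B$. A divisorial component is therefore a rational section over a component of $B$, and its class there is $-M_0$. So its class vanishes on $H$.

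If $\deg M=0$ and $n=0$, then $b=0$, $h=2$ and $r=3$. Write the three unmarked branched fibres as $2\rho_j+q_j$. Then
$$M=2F-2(\rho_1+\rho_2+\rho_3)\sim q_1+q_2+q_3-F.$$
In genus two, $h^0(F)=2$, so every member of $|F|$ is a fibre. The $q_j$ lie in different fibres, so $M$ is never trivial. Hence $H=H^\circ$.

### 4.2. The three remaining spaces

What remains is $h=1$, $r=1$ and $n=b\in\{0,1,2\}$. The last simple branch point is automatically distinguished, so $S_{a+1}$ acts on $H$. The quotient by a transposition is $H(2;n,a-1,b)$, which is Chow-trivial by §3. Hence:

$$\text{every transposition acts on }A^1(H)\text{ by }-1.\tag{1}$$

**The case $n=b=2$.** Here $H$ is open in $\mathcal C\times_B\mathcal C$, where $B=H(1;0,1,2)$ is a curve. The two total ramification points differ by a $3$-torsion point, so each genus-one curve occurs only finitely often in $\mathcal C\to B$. The generic fibres therefore have endomorphism ring $\mathbb Z$. Thus $A^1(\mathcal C\times_B\mathcal C)$ is spanned by diagonal classes and pullbacks from the two factors. The diagonal misses $H$. The pullbacks vanish on $H$, because both projections map $H$ into the Chow-trivial space $H(1;1,1,2)$.

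**The case $n=b=1$.** Here $H$ is open in the universal curve over the surface $B=H(1;0,3,1)$. Take the total ramification point as the origin. Then $A^1(H)$ is an $S_4$-equivariant quotient of the generic Mordell–Weil group tensored with $\mathbb Q$. By (1), it suffices to show that the sign representation does not occur in that group.

The map $\alpha$ is a Weierstrass coordinate $Y$, so $C$ has an equation $X^3+\ell(Y)X+d(Y)=0$ with $\deg\ell\le1$ and $\deg d=2$. Covers with constant $\ell$ depend on only one parameter, so generically we can arrange $\ell=-3Y$. Since there is no second total branch point, $d(0)\ne0$. Rescaling gives
$$X^3-3XY+2(1+cY+\tau Y^2)=0.\tag{2}$$

The simple ramification points satisfy $Y=X^2$. The values of $1/X$ at these points are the roots of $z^4+cz^2-z+\tau$, whose discriminant is
$$D=16\tau(c^2-4\tau)^2+144c\tau-4c^3-27.$$
Ordering the roots gives an $S_4$-cover of the $(c,\tau)$-plane that dominates $B$ equivariantly. So it suffices to show that the quadratic twist of (2) by $D$ has rank $0$ over $\mathbb C(c,\tau)$.

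The substitution $X=-x/(2\tau)$, $Y=y/(4\tau^2)$ turns (2) into
$$y^2+3xy+4c\tau y=x^3-16\tau^3,$$
with invariants $c_4=81-288c\tau$ and $\Delta=-432\,\tau^3D$. For general fixed $c$, the twist by $D$ is therefore an elliptic K3 surface over the $\tau$-line. Its singular fibres are an $I_3$ at $\tau=0$ and an $I_1^*$ at each of the three roots of $D$. By the Shioda–Tate formula, its Picard number is $2+2+3\cdot5=19$ plus its Mordell–Weil rank.

The cross-ratio of the four singular fibres varies with $c$, since exactly two of them collide when $4c^3=-27$. There are only countably many K3 surfaces of Picard number $20$ [SI], and each has only countably many elliptic fibrations. Hence the rank is $0$ for very general $c$. A non-torsion section over $\mathbb C(c,\tau)$ would remain non-torsion for very general $c$, so none exists.

**The case $n=b=0$.** Denote this threefold by $V$. It parametrizes genus-one triple covers with six ordered simple branch points. Such a cover is a plane cubic
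$$y^3+c(x_0,x_1)\,y+d(x_0,x_1)=0,$$
where $y$ is unique up to scale. The quadratic form $c$ is nonzero, and the conic $3y^2+c=0$ cuts out the ramification points.

Suppose $c$ is a square. In a suitable affine coordinate the equation is $y^3-3y+d(x)=0$, and the branch points are the roots of $d-2$ and $d+2$. Six distinct points arise in this way exactly when they split into two triples with equal sums and equal sums of squares. For a fixed splitting of the labels, these equations define an irreducible quadric. The corresponding divisor in $V$ is thus irreducible and is preserved by a transposition. Its class is zero by (1).

It remains to treat the open set $V'$ where $c$ has distinct roots. Order the roots and normalize the equation to $y^3-3xy+d(x)=0$. The ramification points are $(x,y)=(z_i^2,z_i)$, where the $z_i\in\mathbb C^*$ are the roots of $d(z^2)-2z^3$. This sextic has no $z^5$ or $z$ term, so $(z_i)$ lies in
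$$\widetilde V=\Big\{z\in(\mathbb C^*)^6/\mathbb C^*:\ \sum z_i=\sum z_i^{-1}=0,\ \ z_i^2\text{ pairwise distinct}\Big\}.$$
Conversely, for a point of $\widetilde V$, the polynomial $\prod(z-z_i)$ has nonzero $z^3$ coefficient, since otherwise it would be even. It therefore determines $d$. The resulting cubic is smooth because its discriminant has six distinct roots. Thus $V'=\widetilde V/\iota$, where $\iota(z_i)=(z_i^{-1})$ exchanges the roots of $c$.

The variety $\widetilde V$ is open in the Barth–Nieto quintic. We use its description as a fibre product [HSGS, Theorem 4.1]. Put
$$u=z_1+z_2+z_3,\qquad w=z_1^{-1}+z_2^{-1}+z_3^{-1},\qquad t=uw.$$
Both $(z_1:z_2:z_3)$ and $(z_4:z_5:z_6)$ lie on the cubic
$$E_t:\quad (X+Y+Z)(XY+YZ+ZX)=tXYZ.$$
This pencil is the elliptic modular surface for $\Gamma_1(6)$ [Be]. Its singular fibres are $I_2,I_3,I_1,I_6$, at $t=0,1,9,\infty$, and its Mordell–Weil group is finite. Let $\mathcal E$ be the family of smooth fibres, with origin $(1:-1:0)$, and let $\mathcal E^2$ be its fibre square.

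For $t\ne0$, the equation $\sum z_i=0$ fixes the relative scale of the two triples. Hence the part of $\widetilde V$ with $t\ne0,1,9$ is an open subset of $\mathcal E^2$. The group $A^1(\mathcal E^2)$ is spanned by the two pullbacks of the zero section and the diagonal. These miss $\widetilde V$, because the diagonal corresponds to $z_4=-z_1$.

So $A^1(\widetilde V)$ is spanned by the components of the loci $t=0,1,9$.

- The locus $t=1$ is empty, since $t-1=(z_1+z_2)(z_2+z_3)(z_3+z_1)/(z_1z_2z_3)$.
- The locus $t=9$ is open in $E_9\times E_9$, so it is irreducible.
- The locus $t=0$ is $\{u=0\}\cup\{w=0\}$. Away from the curves $u=w=0$, the divisor $\{u=0\}$ is open in a product of two lines, because $\sum z_i^{-1}=0$ fixes the relative scale. So it is irreducible, as is its image $\{w=0\}$ under $\iota$.

These three irreducible divisors are the zero loci of the regular functions $t-9$, $u/z_1$ and $wz_1$. Hence $A^1(\widetilde V)=0$, and so $A^1(V')=A^1(V)=0$. This completes the proof of Theorem 3. ∎

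## 5. The positive results

**Proposition 7.** *Every stratum $\mathcal S$ of codimension at most $4$ is Chow-trivial. Every stratum of codimension $5$ has $A^1(\mathcal S)=0$.*

*Proof.* Take a cover in $\mathcal S$ and label every unramified fibre over a node. Each vertex $v$ of the dual tree of $P$ determines a connected component $H_v$ of some $H(r;0,a,b,s)$, with $m$ equal to the valence of $v$. Gluing gives a finite surjection $\prod H_v\to\mathcal S$.

Call a vertex *big* if its valence is at least $3$, and *small* otherwise. Let $Y$ be the product of the $H_v$ over the big vertices, and $Z$ the product over the small ones. Then $Z$ is connected, and it is Chow-trivial by Theorem 3.

Let $e$ be an unramified node joining a big vertex to a small vertex $v$. By stability, the component of $P$ at $v$ contains a simple branch point. Dragging the node around that point gives a path in $H_v$. The path ends at the original cover, with the labels at $e$ changed by a transposition $\tau_e$. So relabelling by $\tau_e$ preserves $H_v$.

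Put $G=\prod_e\langle\tau_e\rangle$, and let $Y^+$ be the union of the $G$-translates of $Y$. Gluing gives a finite flat surjection $q:Y^+\times Z\to\mathcal S$, invariant under the diagonal action of $G$. For $\gamma\in A_*(\mathcal S\times T)$, we have
$$q^*\gamma=\beta\times[Z]$$
for a unique $\beta\in A_*(Y^+\times T)$. By uniqueness, $\beta$ is $G$-invariant, so it comes from $[Y^+/G]\times T$. Since $q_*q^*\gamma=(\deg q)\gamma$, it suffices to prove the assertions for $[Y^+/G]$. In this quotient, each of the labelled fibres $e$ has become a pointed fibre.

The tree has at most five edges. If there is no big vertex, we are done. If there is one, then $[Y^+/G]$ is a component of a space with $s=0$ and with $m$ at most the codimension of $\mathcal S$. Otherwise there are exactly two, and they are adjacent and trivalent. Then $[Y^+/G]$ is a product of components of two spaces with $m=3$ and $s\le1$. Theorem 3 applies in each case. ∎

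Write $\mathcal X=\overline{\mathcal H}_{3,g}$ and $N=2g+1$.

*Proof of Theorem 1(1).* By excision, $A^i(\mathcal X)$ is spanned by the closures of cycles representing the groups $A^{i-c}(\mathcal S)$, where $\mathcal S$ runs over strata of codimension $c\le i$. For $i\le6$, Proposition 7 shows that these groups vanish unless $c=i$. So $A^i(\mathcal X)=\mathrm{Str}^i$ for $i\le6$.

For the other range, we decompose the diagonal as in [BS]. Let $\nu:\mathcal Z\to\mathcal X$ be the normalization of the union of the strata of codimension at least $5$. It is smooth and proper of dimension $N-5$. Applying Proposition 7 with $T=\mathcal X$, and using excision, gives
$$[\Delta]=\sum_k\sigma_k\times\beta_k+(\nu\times\mathrm{id})_*\Theta,\tag{3}$$
where the $\sigma_k$ are classes of closures of strata, $\beta_k\in A_*(\mathcal X)$, and $\Theta\in A_*(\mathcal Z\times\mathcal X)$.

Let $i\ge2g-3$ and put $d=N-i\le4$. We may assume $2d\le N$, since otherwise $i<4$. For $\gamma\in A^i(\mathcal X)$, we have $\nu^*\gamma=0$ for dimension reasons. So (3) gives
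$$\gamma=\sum_k\deg(\sigma_k\gamma)\,\beta_k.$$
Thus $\gamma$ is determined by its pairings with $\mathrm{Str}^d$. Writing $\mathrm{cl}$ for the cycle class map, we obtain
$$\dim A^i(\mathcal X)\le\dim\mathrm{cl}(\mathrm{Str}^d).$$

Let $\lambda$ be the pullback of an ample class on $\overline M_{0,2g+4}/S_{2g+4}$. It is ample on the coarse space of $\mathcal X$. It vanishes on every stratum, because products of the spaces $M_{0,k}$ are Chow-trivial. Therefore $\lambda\cdot\mathrm{Str}^c\subseteq\mathrm{Str}^{c+1}$. By the hard Lefschetz theorem, the subspace $\lambda^{N-2d}\,\mathrm{Str}^d\subseteq\mathrm{Str}^i$ has dimension at least $\dim\mathrm{cl}(\mathrm{Str}^d)$. Hence $\mathrm{Str}^i=A^i(\mathcal X)$. ∎

*Proof of the first assertion of Theorem 2.* Letting (3) act on cohomology in the other direction shows that $H^k(\mathcal X)$ is spanned by strata together with $\nu_*H^{k-10}(\mathcal Z)$. This settles $k\le10$.

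By Proposition 7 and excision, $A^1(\mathcal Z)$ is finite-dimensional. A resolution of the coarse space of $\mathcal Z$ therefore has trivial Picard variety. Hence $H^1(\mathcal Z)=0$, and so $H^{11}(\mathcal X)=0$. ∎

## 6. Sharpness

Let $W$ be the Kuga–Sato threefold for $\Gamma_1(6)$, a smooth projective compactification of $\mathcal E^2$. We use two published facts.

- $H^{3,0}(W)\cong S_4(\Gamma_1(6))$ is one-dimensional; see [HSGS].
- The Griffiths group of $W$, which is the group of homologically trivial codimension-two cycles modulo algebraic equivalence, has infinite rank. This is the case $N=6$, $k=2$ of Lilienfeldt's theorem [Lil, Theorem 1.4], which extends work of Schoen. It is stated over $\overline{\mathbb Q}$, and follows over $\mathbb C$ by specialization.

Let $\overline V$ be the admissible covers compactification of the threefold $V$ from §4.2.

**Lemma 8.** *The groups $A^2(V)$ and $A^3(V)$ are infinite-dimensional. The restriction $H^3(\overline V)\to H^3(V)$ is nonzero.*

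*Proof.* The involution $\iota$ acts on each factor of $\mathcal E^2$ by the standard Cremona transformation. On the blow-up of $\mathbb P^2$ at the coordinate points, the only fixed points of this transformation are $(1:\pm1:\pm1)$. These lie on $E_1$ and $E_9$. So it acts freely on each smooth fibre, and is translation by a $2$-torsion point. Multiplication by $2$ on $\mathcal E^2$ therefore factors through $\mathcal E^2/\iota$. This gives a dominant rational map $V\dashrightarrow W$.

Choose dense open sets $V_0\subset V$ and $W_0\subset W$ between which this map is finite and surjective. Restriction and pushforward give surjections
$$A^j(V)\to A^j(V_0)\to A^j(W_0).$$

The curves in $W\setminus W_0$ span a space of finite dimension modulo algebraic equivalence. So if $A^2(W_0)$ were finite-dimensional, the Griffiths group would have finite rank. If $A^3(W_0)$ were finite-dimensional, then $A_0(W)$ would be supported on a surface, which forces $H^{3,0}(W)=0$ by [BS]. Both conclusions are false.

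Finally, the holomorphic $3$-form on $W$ gives a nonzero class in the weight-three part of $H^3(V,\mathbb C)$. That part is the image of $H^3(\overline V,\mathbb C)$. ∎

**Proposition 9.** *Let $g\ge10$, $0\le e\le2g-12$ and $j>0$. The restriction $A^j(\overline V)\to A^j(V)$ factors through $A^{j+5+e}(\mathcal X)$. Likewise, $H^j(\overline V)\to H^j(V)$ factors through $H^{j+10+2e}(\mathcal X)$.*

*Proof.* We push forward along a gluing map and pull back again, using excess intersection as in [GP, Appendix A].

Put $(k_1,\dots,k_5)=(3,3,5,5,2g-13)$. Let $Q_l$ be the stack of admissible triple covers with one marked simple branch point and $k_l$ further unordered simple branch points. Require the source to be disconnected for $l=1,3$, and connected for $l=2,4,5$. Since $k_5\ge7$, the five types are distinguished by the number of branch points together with connectedness.

Each $Q_l$ is nonempty, smooth and proper of dimension $k_l-2$. Let $\psi_l$ be the cotangent class at the marked point of the target. Since $\int_{\overline M_{0,k+1}}\psi_1^{k-2}=1$, we have $\int_{Q_l}\psi_l^{k_l-2}>0$.

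Put $Q=\prod Q_l$. Gluing the five tails to the first five branch points of a cover in $\overline V$ leaves $1+\sum k_l=2g+4$ smooth branch points. This defines a finite unramified map
$$\xi:\overline V\times Q\to\mathcal X$$
of codimension $5$. Since $\sum(k_l-3)=2g-12$, we can write $e=\sum e_l$ with $0\le e_l\le k_l-3$. Put
$$\mu=\prod\psi_l^{e_l},\qquad\mu'=\prod\psi_l^{k_l-3-e_l}.$$
For a Chow or cohomology class $z$ of positive degree on $\overline V$, define
$$\Phi(z)=\mathrm{pr}_{V*}\Big(\mu'\cdot\big(\xi^*\xi_*(z\times\mu)\big)\big|_{V\times Q}\Big).$$
It suffices to show that $\Phi(z)$ is a fixed nonzero multiple of $z|_V$.

The fibre product $(V\times Q)\times_{\mathcal X}(\overline V\times Q)$ parametrizes a cover glued from $V\times Q$, together with a second choice of five nodes that decomposes it as a point of $\overline V\times Q$. It is smooth, because the boundary has normal crossings. Its excess bundle is the sum of the normal line bundles at the nodes common to the two choices. We apply the excess intersection formula [F, §6.3].

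At a simply ramified node, the normal line bundle has class $-\frac12(\psi+\psi')$, where $\psi,\psi'$ are the cotangent classes of the two branches of the target. The cotangent classes on $V$ vanish, since they come from $M_{0,6}$.

Let $P_0$ be the component of the target coming from $V$. Let $P'$ be the connected subcurve coming from $\overline V$. There are two cases.

*Case 1: $P_0\subseteq P'$.* The curve $P'$ is a stable six-pointed curve, and its component $P_0$ already has six special points. So $P'=P_0$. The five tail types are distinct, so the two decompositions agree. This is the diagonal, and it contributes
$$\Big(-\frac12\Big)^5\,\prod_{l=1}^5\int_{Q_l}\psi_l^{k_l-2}\;\cdot z|_V.$$

*Case 2: $P_0\not\subseteq P'$.* Then $P'$ lies in one of the tails attached to $P_0$. Such a component of the fibre product has the form $V\times Q'$, where $Q'$ is finite over $Q$ and records the second choice of nodes. Its map to $\overline V$ factors through $Q'$. Every cotangent class that occurs either vanishes or is pulled back from $Q'$. The whole integrand is therefore pulled back from $Q'$, and its pushforward to $V$ is a multiple of $[V]$. That pushforward has the same positive degree as $z$, so it is zero. ∎

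*Proof of Theorem 1(2) and the last assertion of Theorem 2.* Restriction of Chow groups to an open subset is surjective. So by Proposition 9, $A^i(\mathcal X)$ surjects onto $A^2(V)$ for $7\le i\le2g-5$, and onto $A^3(V)$ for $8\le i\le2g-4$. Both groups are infinite-dimensional by Lemma 8. The nonzero map $H^3(\overline V)\to H^3(V)$ factors through $H^{13}(\mathcal X)$, so that group is nonzero. ∎
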